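\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L_\mu}
\newcommand{\LS}{\mathcal L^*_\mu}
\newcommand{\X}{\mathbb X_\mu(\Omega)}
\newcommand{\G}{\mathbb G_\mu}
\newcommand{\M}{\mathfrak M(\Omega)}
\newcommand{\MB}{\overline{\mathfrak M}(\Omega;\Gamma_\mu)}
\newcommand{\dg}{\,d\gamma_\mu}
\newcommand{\nus}{\nu\lfloor_{\Omega^*}}
\newcommand{\Lw}{L^1(\Omega,|x|^{-1}d\gamma_\mu)}

\title{\bf A short proof of existence and uniqueness for semilinear\\
equations with Leray--Hardy potential and measure data}
\author{Claude}
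\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and V\'eron on the Dirichlet problem for
$-\Delta u+\frac{\mu}{|x|^2}u+g(u)=\nu$, where $\mu\geq-\frac{(N-2)^2}{4}$, $g$ is
nondecreasing and subcritical, and the measure $\nu$ may charge the origin. One inequality,
obtained by duality, gives uniqueness and the a priori bounds, and it prevents the absorption
term from concentrating at the origin. No estimate of the Green kernel with a moving pole is
needed. The proof applies to signed measures, includes the critical value of $\mu$, and does not
use the weak $\Delta_2$-condition of the original statement.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout the paper $\Omega$ is a smooth bounded domain of $\R^N$ with $0\in\Omega$, and
$g:\R\to\R$ is continuous and nondecreasing with $g(0)=0$. We consider the problem
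\begin{equation}\label{P}
\left\{\begin{aligned}
\CL u+g(u)&=\nu&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\qquad\text{where }\ \CL=-\Delta+\frac{\mu}{|x|^2}
\end{equation}
and $\nu$ is a measure. We assume that either $N\geq3$ and $\mu\geq\mu_0:=-\frac{(N-2)^2}{4}$,
or $N=2$ and $\mu>0$. We write $\Omega^*=\Omega\setminus\{0\}$,
$\overline\Omega^*=\overline\Omega\setminus\{0\}$, $\rho(x)={\rm dist}(x,\partial\Omega)$, and
$\tilde g(t)=g(t)-g(-t)$ for $t\geq0$.

For $\mu=0$ and $N\geq3$, B\'enilan and Brezis \cite{BB} solved \eqref{P} for every bounded
measure under the condition
\begin{equation}\label{sub}
\int_1^\infty\tilde g(t)\,t^{-1-q}\,dt<\infty
\end{equation}
with $q=p_0^*:=\frac N{N-2}$. The planar case is due to V\'azquez \cite{Va}. Baras and Pierre
\cite{BP} described the admissible data for supercritical powers by means of Bessel capacities.

For general $\mu$, put $\tau_\pm=-\frac{N-2}2\pm\sqrt{\mu-\mu_0}$. The radial solutions of
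$\CL u=0$ are spanned by
\[
\Gamma_\mu(x)=|x|^{\tau_+}\qquad\text{and}\qquad
\Phi_\mu(x)=\begin{cases}|x|^{\tau_-}&\text{if }\mu>\mu_0,\\
|x|^{\tau_-}\ln\frac1{|x|}&\text{if }\mu=\mu_0.\end{cases}
\]
Guerch and V\'eron \cite{GV} constructed solutions of the semilinear equation which behave like a
multiple of $\Phi_\mu$ at the origin. Their work brings in a second critical exponent,
\[
p^*_\mu=1-\frac2{\tau_-}.
\]
Chen, Quaas and Zhou \cite{CQZ} showed that such a singularity corresponds to a Dirac mass if the
equation is written in terms of
\[
d\gamma_\mu=\Gamma_\mu\,dx,\qquad
\LS\xi=\Gamma_\mu^{-1}\CL(\Gamma_\mu\xi)=-\Delta\xi-\frac{2\tau_+}{|x|^2}\langle x,\nabla\xi\rangle .
\]

On this basis Chen and V\'eron \cite{CV} introduced the following framework. The set $\MB$ consists
of the measures $\nu=\nus+k\delta_0$, where $k\in\R$ and $\nus$ is a Radon measure in $\Omega^*$
with $\int_{\Omega^*}\Gamma_\mu\,d|\nu|<\infty$. The formula
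\begin{equation}\label{lambda}
\lambda=\lambda_*+k\delta_0,\qquad\lambda_*=\Gamma_\mu\,\nus,
\end{equation}
identifies $\MB$ with the space $\M$ of finite signed measures in $\Omega$, whose total variation
norm we denote by $\|\lambda\|$. The test functions are the elements of
\[
\X=\left\{\xi\in C_0(\overline\Omega)\cap C^1(\overline\Omega^*):\ |x|\LS\xi\in L^\infty(\Omega)\right\}.
\]
Here $C_0(\overline\Omega)$ is the space of continuous functions vanishing on $\partial\Omega$, and
$\LS\xi$ is computed in $\mathcal D'(\Omega^*)$. Each $\xi\in\X$ is bounded by a multiple of $\rho$.

\begin{definition}[\cite{CV}]
Let $\nu$ and $\lambda$ be related by \eqref{lambda}. A function $u\in\Lw$ with
$g(u)\in L^1(\Omega,\rho\dg)$ is a weak solution of \eqref{P} if
\begin{equation}\label{weak}
\int_\Omega\big(u\LS\xi+g(u)\xi\big)\dg=\int_\Omega\xi\,d\lambda\qquad\text{for all }\xi\in\X.
\end{equation}
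We then also call $u$ a solution with datum $\lambda$.
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{A}
Let $\nu=\nus+k\delta_0\in\MB$, and assume the following.

\smallskip\noindent
(i) If $\nus\neq0$, then \eqref{sub} holds with $q=p_0^*$ when $N\geq3$, and with some
$q\in(1,\infty)$ when $N=2$.

\smallskip\noindent
(ii) If $k\neq0$, then \eqref{sub} holds with $q=p_\mu^*$ when $\mu>\mu_0$, while for $\mu=\mu_0$
\begin{equation}\label{log}
\int_1^\infty\tilde g(t)\,(\ln t)^{\frac{N+2}{N-2}}\,t^{-\frac{2N}{N-2}}\,dt<\infty .
\end{equation}

\noindent
Then \eqref{P} has a unique weak solution $u$, and $g(u)\in L^1(\Omega,d\gamma_\mu)$. If $u,u'$ are
the solutions for two such measures $\nu,\nu'$, then $\nu\leq\nu'$ implies $u\leq u'$, and in all
cases
\begin{equation}\label{stab}
\int_\Omega\frac{|u-u'|}{|x|}\dg\leq C(\Omega)\|\lambda-\lambda'\|,\qquad
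\int_\Omega|g(u)-g(u')|\dg\leq\|\lambda-\lambda'\|.
\end{equation}
\end{theorem}

The main result of Chen and V\'eron, \cite[Theorem B]{CV}, is the case where $\mu>\mu_0$ and
\eqref{sub} holds with $q=\min\{p_\mu^*,p_0^*\}$, with $p_0^*=\infty$ if $N=2$. It is stated for
$\nu\geq0$ and under the additional weak $\Delta_2$-condition
$|g(s+t)|\leq K(t)(|g(s)|+|g(t)|)$ for $st\geq0$. Theorem \ref{A} also contains both assertions of
\cite[Theorem C]{CV}, where $\mu=\mu_0$, because \eqref{sub} with $q=p_0^*$ implies \eqref{log}.
For power nonlinearities it gives \cite[Corollary D]{CV}.

With a few more lines the method yields the capacitary criterion \cite[Theorem E]{CV}, which is the
case $k=0$ of the next statement. We do not revisit Theorems A and F of \cite{CV}, on $L^1$ data
and removable sets.

\begin{theorem}\label{B}
Let $N\geq3$, $g(t)=|t|^{p-1}t$ with $p>1$, and $\nu=\nus+k\delta_0\in\MB$. Assume that $k=0$ or
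$p<p_\mu^*$. Then \eqref{P} has a weak solution if and only if $\nus$ vanishes on the Borel sets
of zero Bessel capacity $c_{2,p'}$, where $p'=\frac p{p-1}$.
\end{theorem}

The proof in \cite{CV} rests on the Kato inequality of \cite{CQZ} and on the singular solutions of
\cite{GV}. The problems with data $k\delta_0$ and $\nus$ are solved separately. The two solutions
are then glued through problems in perforated domains and two successive limits, and this is where
the weak $\Delta_2$-condition enters.

Two later papers are close to ours, and neither uses that condition. Gkikas and Nguyen \cite{GN2}
treat, for $N\geq3$, potentials which are singular on a submanifold or at a point. They derive
weak Lebesgue estimates from the two-sided bounds on the Green and Martin kernels proved in
\cite{GN1}. Their general existence result \cite[Theorem 1.4]{GN2} also allows measures on
$\partial\Omega$, and it assumes \eqref{sub} with $q=\min\{p_\mu^*,\frac{N+1}{N-1}\}$. Chen, Gkikas
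and Nguyen \cite[Theorems 1.6 and 1.7]{CGN} prove the analogue of the theorem of \cite{CV} for the
fractional Hardy operator and $\nu\geq0$, using pointwise estimates of approximate solutions near
the origin.

Here we truncate $g$, leave the measure unchanged, and pass to the limit once. Away from the origin
the potential is a lower order term and the argument of \cite{BB} applies. It remains to see that
the absorption terms $g_n(u_n)$ do not concentrate at $0$. This follows from the estimate
\[
\int_{B_r}|g_n(u_n)|\dg\leq\int_{B_r}\tilde g(C|k|\Phi_\mu)\dg+\int_{\Omega^*}\psi_r\,d|\lambda_*|,
\]
where $0\leq\psi_r\leq1$ is an explicit function which tends to $0$ in $\Omega^*$ as $r\to0$. The
measure $\lambda_*$ appears linearly, outside of $g$. Hence we never evaluate $g$ on a sum near the
origin, and we need no information there on the potential of $\lambda_*$. This estimate is our main
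observation.

The other ideas are known. Solving the linear problem by duality goes back to Littman, Stampacchia
and Weinberger \cite{LSW}, and truncating an unbounded potential in that setting is a familiar
device, see Malusa and Orsina \cite{MO}. The test functions $T\chi_E$ of Section 2 appear in
\cite{CV}. The truncation of $g$ is as in \cite{BMP}, and Proposition \ref{crit} is a localized form
of a standard existence criterion, see for instance \cite[Theorem 1.3]{GN2}. The proof of
Theorem \ref{A} quotes no result on Hardy operators. It uses only textbook functional analysis and
linear elliptic theory.

Section 2 contains the linear theory. In Section 3 we prove the comparison inequality and
Theorem \ref{A}. Theorem \ref{B} is proved in Section 4.

\section{The linear equation}

Fix $R$ with $\overline\Omega\subset B_R$, and set $h(x)=|x|^{\tau_--\tau_+}$ if $\mu>\mu_0$ and
$h(x)=\ln(R/|x|)$ if $\mu=\mu_0$. The function $h$ is radially decreasing, positive in
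$\overline\Omega^*$, and tends to $\infty$ at $0$. Since $N-1+2\tau_+\geq1$, we have away from the
origin
\begin{equation}\label{bar}
\LS\xi=-\Gamma_\mu^{-2}{\rm div}(\Gamma_\mu^2\nabla\xi),\qquad\LS h=0,\qquad
\LS|x|=-\frac{N-1+2\tau_+}{|x|}\leq-\frac1{|x|}.
\end{equation}
We use two classical facts, in regions where the coefficients of $\LS$ are smooth.

\smallskip\noindent
(E) Let $r>0$ be small and $D_r=\Omega\setminus\overline B_r$. If $a\geq0$ and $f$ are bounded, the
equation $\LS z+az=f$ in $D_r$ has a solution $z\in C^1(\overline D_r)$ vanishing on $\partial D_r$.
A family of functions $z\in C^1(\overline D_r)$ vanishing on $\partial\Omega$, with $z$ and $\LS z$
uniformly bounded, is relatively compact in $C^1(\overline D_{2r})$. See \cite[Section 8.11]{GT}.

\smallskip\noindent
(H) If $z\geq0$ is of class $C^1$ and $|\LS z|\leq M/|x|$ in $\{r/2<|x|<2r\}$, then
\[
\max_{\partial B_r}z\leq C(N,\mu)\Big(\min_{\partial B_r}z+Mr\Big).
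\]
For $r=1$ this is Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT} along a chain of balls.
The general case follows by scaling.

\subsection{Test functions}

\begin{lemma}\label{max}
Let $D\subset\Omega$ be open and $0\leq a\in L^\infty(D)$. Let
$z\in C(\overline D\setminus\{0\})\cap H^1_{loc}(D\setminus\{0\})$ be bounded. If $\LS z+az\leq0$ in
$D\setminus\{0\}$ and $z\leq0$ on $\partial D\setminus\{0\}$, then $z\leq0$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ the function $z-\epsilon h$ is a subsolution, and $v=(z-\epsilon h)_+$ has compact
support in $D\setminus\{0\}$. Testing with $\Gamma_\mu^2v$ gives
$\int\Gamma_\mu^2|\nabla v|^2dx\leq0$, so $v=0$. Now let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{dual}
If $0\leq a\in L^\infty(\Omega)$ and $f$ is measurable with $|f|\leq M/|x|$, there is a unique
$\xi\in\X$ such that $\LS\xi+a\xi=f$. It satisfies $|\xi|\leq MR$, and $\xi\geq0$ if $f\geq0$.
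\end{lemma}

\begin{proof}
Uniqueness and positivity follow from Lemma \ref{max}. By that lemma and \eqref{bar}, the solutions
in $D_r$ given by (E) are bounded in absolute value by $M(R-|x|)$. By (E), along a sequence $r\to0$
they converge to a solution $\xi\in C^1(\overline\Omega^*)$ which vanishes on $\partial\Omega$ and
satisfies $|\xi|\leq MR$. In particular $|\LS\xi|\leq M'/|x|$ for some $M'$.

To see that $\xi$ has a limit at $0$ we argue as Gilbarg and Serrin \cite{GS}. Let
$m=\liminf_{x\to0}\xi(x)$. Choose $x_j$ with $r_j=|x_j|\downarrow0$ and $\xi(x_j)\to m$, and put
$m_j=\inf_{0<|x|<2r_j}\xi$, so that $m_j\to m$. Applying (H) to $\xi-m_j$ we get
\[
\max_{\partial B_{r_j}}\xi\leq m_j+C\big(\xi(x_j)-m_j+M'r_j\big)\longrightarrow m .
\]
Since $\LS(\xi+M'|x|)\leq0$, the maximum principle in the annuli $\{r_{j+1}<|x|<r_j\}$ gives
$\limsup_{x\to0}\xi(x)\leq m$.
\end{proof}

\subsection{The Green operator}

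For $\varphi\in L^\infty(\Omega)$, let $T\varphi\in\X$ be the solution of $\LS\xi=\varphi/|x|$. By
Lemma \ref{dual}, $T$ is a bounded positive operator from $L^\infty(\Omega)$ to
$C_0(\overline\Omega)$, and its range is $\X$. The Green operator is its adjoint.

\begin{lemma}\label{green}
For each $\lambda\in\M$ there is a unique $\G[\lambda]\in\Lw$ such that
\begin{equation}\label{lin}
\int_\Omega\G[\lambda]\,\LS\xi\dg=\int_\Omega\xi\,d\lambda\qquad\text{for all }\xi\in\X.
\end{equation}
The linear operator $\G:\M\to\Lw$ is positive and compact. Moreover
$\CL\G[\lambda]=\Gamma_\mu^{-1}\lambda$ in $\mathcal D'(\Omega^*)$, and $\G[\delta_0]\leq C\Phi_\mu$
near the origin.
\end{lemma}

\begin{proof}
We claim that if $|\varphi_j|\leq1$ and $\varphi_j\to0$ weakly$^*$, then $T\varphi_j\to0$ uniformly.
By (E), the sequence $T\varphi_j$ is relatively compact in $C^1_{loc}(\overline\Omega^*)$. Any limit
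point is a bounded solution of $\LS\xi=0$ vanishing on $\partial\Omega$, so it is $0$ by
Lemma \ref{max}. The same lemma and the inequality $\LS(\pm T\varphi_j+|x|)\leq0$ give
$|T\varphi_j|\leq\max_{\partial B_r}|T\varphi_j|+r$ in $B_r$, for every small $r$. The claim follows.

By the claim, the set function $E\mapsto\int T\chi_E\,d\lambda$ is countably additive. It vanishes
on Lebesgue null sets, so it has a density $\G[\lambda]$ with respect to the finite measure
$|x|^{-1}d\gamma_\mu$. Thus
\[
\int_\Omega\G[\lambda]\,\varphi\,|x|^{-1}\dg=\int_\Omega T\varphi\,d\lambda
\]
for simple functions $\varphi$, and hence for all $\varphi\in L^\infty(\Omega)$. This identity is
\eqref{lin}. It determines $\G[\lambda]$ and shows that $\G$ is positive. The claim also shows that
$T$ is compact, because bounded sequences in $L^\infty$ have weakly$^*$ convergent subsequences. So
its adjoint $\G$ is compact.

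Taking $\xi=\zeta/\Gamma_\mu$ with $\zeta\in C_c^\infty(\Omega^*)$ gives the equation in
$\mathcal D'(\Omega^*)$. In particular $z=\G[\delta_0]/\Gamma_\mu$ is a smooth nonnegative solution
of $\LS z=0$ in $\Omega^*$. Near $0$ its spherical mean is a radial solution, so it has the form
$\alpha+\beta h$. By (H) we get $z\leq Ch$ near $0$, which is the last assertion.
\end{proof}

\section{The subcritical case}

\subsection{The comparison inequality}

The next lemma requires no growth condition on $g$.

\begin{lemma}\label{comp}
Let $u,u'$ be solutions with data $\lambda,\lambda'\in\M$. Let
$0\leq\psi\in C(\overline\Omega)\cap H^1_{loc}(\Omega^*)$ satisfy $\LS\psi\geq f$ in $\Omega^*$,
where $0\leq f\leq1/|x|$. If $(g(u)-g(u'))\psi\in L^1(\Omega,d\gamma_\mu)$, then
\begin{equation}\label{key}
\int_\Omega\Big((u-u')_+\,f+\big(g(u)-g(u')\big)_+\,\psi\Big)\dg
\leq\int_\Omega\psi\,d(\lambda-\lambda')_+ .
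\end{equation}
\end{lemma}

\begin{proof}
Put $w=u-u'$. Since $g$ is nondecreasing, $g(u)-g(u')=aw$ for a finite measurable function
$a\geq0$. Let $a_j=\min\{a,j\}$, and let $\xi_j\in\X$ be the solution, given by Lemma \ref{dual}, of
\[
\LS\xi_j+a_j\xi_j=(f+a_j\psi)\chi_{\{w>0\}} .
\]
By Lemma \ref{max} and continuity, $0\leq\xi_j\leq\psi$ in $\overline\Omega$. We use $\xi_j$ in
\eqref{weak} for $u$ and for $u'$ and subtract:
\begin{align*}
\int_\Omega w_+(f+a_j\psi)\dg
&=\int_\Omega\xi_j\,d(\lambda-\lambda')-\int_\Omega(a-a_j)w\,\xi_j\dg\\
&\leq\int_\Omega\psi\,d(\lambda-\lambda')_++\int_\Omega(a-a_j)|w|\psi\dg .
\end{align*}
As $a|w|\psi$ is integrable, \eqref{key} follows by dominated convergence.
\end{proof}

We shall make three choices of $\psi$. The first is $\psi=T1$, with $f=1/|x|$. It is always
admissible because $T1\leq C\rho$, and it gives
\begin{equation}\label{c1}
\int_\Omega\frac{(u-u')_+}{|x|}\dg\leq R\,\|(\lambda-\lambda')_+\| .
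\end{equation}
Thus \emph{solutions are unique, and $\lambda\leq\lambda'$ implies $u\leq u'$}. The second is
$\psi=1$, with $f=0$. Exchanging $u$ and $u'$ and adding, we get
\begin{equation}\label{c2}
\int_\Omega|g(u)-g(u')|\dg\leq\|\lambda-\lambda'\|\qquad
\text{if }g(u),\,g(u')\in L^1(\Omega,d\gamma_\mu).
\end{equation}
The third, again with $f=0$, is
\[
\psi_r=\min\Big\{1,\frac{h}{h(r)}\Big\},
\]
where $r>0$ is small and $h(r)$ is the value of $h$ on $\partial B_r$. This Lipschitz function is
the minimum of two solutions, so $\LS\psi_r\geq0$. It equals $1$ in $B_r$, and it tends to $0$ at
every point of $\Omega^*$ as $r\to0$.

\subsection{An existence criterion}

\begin{proposition}\label{crit}
Let $\lambda=\lambda_*+k\delta_0\in\M$ with $\lambda_*(\{0\})=0$, and set $U=\G[|\lambda|]$ and
$V=|k|\,\G[\delta_0]$. Assume that
\begin{equation}\label{hyp}
\tilde g(U)\in L^1_{loc}(\Omega^*)\qquad\text{and}\qquad
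\tilde g(V)\in L^1(B_{r_0},d\gamma_\mu)\ \text{ for some small }r_0>0 .
\end{equation}
Then there is a solution $u$ with datum $\lambda$, and $g(u)\in L^1(\Omega,d\gamma_\mu)$.
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} Let $g_n=\max\{-n,\min\{g,n\}\}$. The map
$v\mapsto\G[\lambda-g_n(v)\gamma_\mu]$ is continuous in $\Lw$, and its range is relatively compact
by Lemma \ref{green}. By Schauder's theorem it has a fixed point $u_n$, which is a solution with
datum $\lambda$ for the nonlinearity $g_n$. From \eqref{c2} with $u'=0$,
\begin{equation}\label{mass}
\int_\Omega|g_n(u_n)|\dg\leq\|\lambda\| .
\end{equation}
Since $\G$ is compact, a subsequence of $u_n=\G[\lambda-g_n(u_n)\gamma_\mu]$ converges in $\Lw$ and
almost everywhere to some $u$. Along it, $g_n(u_n)\to g(u)$ almost everywhere.

\smallskip
\emph{Step 2: away from the origin.} For the nonlinearity $g_n$, the functions $\pm U$ are solutions
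with data $\pm|\lambda|+g_n(\pm U)\gamma_\mu$, and $\lambda$ lies between these two data. Hence
$|u_n|\leq U$ by \eqref{c1}, and $|g_n(u_n)|\leq\tilde g(U)$. By dominated convergence,
$g_n(u_n)\to g(u)$ in $L^1_{loc}(\Omega^*)$.

\smallskip
\emph{Step 3: near the origin.} In the same way, $\pm V$ are solutions with data
$\sigma^\pm=\pm|k|\delta_0+g_n(\pm V)\gamma_\mu$. We have $\lambda-\sigma^+\leq\lambda_*$ and
$\sigma^--\lambda\leq-\lambda_*$. Moreover
\[
|g_n(u_n)|\leq\tilde g(V)+\big(g_n(u_n)-g_n(V)\big)_++\big(g_n(-V)-g_n(u_n)\big)_+ .
\]
We integrate over $B_r$ and estimate the last two terms by Lemma \ref{comp} with $\psi=\psi_r$:
\begin{equation}\label{tight}
\int_{B_r}|g_n(u_n)|\dg\leq\int_{B_r}\tilde g(V)\dg+\int_{\Omega^*}\psi_r\,d|\lambda_*|=:\omega(r).
\end{equation}
By dominated convergence, $\omega(r)\to0$ as $r\to0$.

\smallskip
\emph{Step 4: the limit.} By Fatou's lemma, $g(u)$ also satisfies \eqref{mass} and \eqref{tight}.
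Let $\xi\in\X$, so that $|\xi|\leq C\rho$. We split $\Omega$ into $B_r$, the strip $\{\rho<r\}$ and
a compact subset of $\Omega^*$, and obtain
\[
\limsup_{n\to\infty}\int_\Omega|g_n(u_n)-g(u)|\,|\xi|\dg\leq C\big(\omega(r)+r\|\lambda\|\big).
\]
The right-hand side tends to $0$ with $r$. So we can pass to the limit in the identity \eqref{weak}
for $u_n$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By \eqref{c1}, \eqref{c2} and Proposition \ref{crit}, it suffices to check \eqref{hyp}. We use the
following elementary fact. Let $m$ be a finite measure, let $W\geq0$ be finite almost everywhere,
and suppose that $m(\{W>t\})\leq C\theta(t)$ for large $t$, where $\theta(t)=t^{-q}(\ln t)^b$ and
$b\geq0$. Since $\tilde g$ is nondecreasing,
\begin{equation}\label{cake}
\int\tilde g(W)\,dm\leq C+C\sum_{j\geq1}\tilde g(2^{j+1})\,\theta(2^j)
\leq C+C\int_1^\infty\tilde g(t)\,\theta(t)\,\frac{dt}t .
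\end{equation}

\emph{The condition on $U$.} If $\nus=0$, then $U=V$ is smooth in $\Omega^*$ and there is nothing to
prove. Otherwise let $q$ be as in (i). By Lemma \ref{green},
$-\Delta U=\Gamma_\mu^{-1}|\lambda|-\mu|x|^{-2}U$ is a finite measure in each ball
$B'\Subset\Omega^*$. So in $B'$ the function $U$ is the sum of a harmonic function and the Newtonian
(or logarithmic) potential of a finite measure. The kernel of this potential is bounded in absolute
value by $C|x-y|^{-N/q}$, and $\int_E|x-y|^{-N/q}dx\leq C|E|^{1-1/q}$ for every measurable set $E$.
For a ball $B\Subset B'$ and $E=B\cap\{U>t\}$, we deduce
\[
t|E|\leq\int_EU\,dx\leq C|E|^{1-1/q},\qquad\text{that is,}\qquad|E|\leq Ct^{-q}.
\]
By \eqref{cake} and (i), $\tilde g(U)\in L^1(B)$.

\smallskip
\emph{The condition on $V$.} We may assume $k\neq0$. By Lemma \ref{green}, $V\leq C\Phi_\mu$ in some
ball $B_{r_0}$. For large $t$, the set $B_{r_0}\cap\{V>t\}$ is therefore contained in $B_s$, where
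\[
s=Ct^{1/\tau_-}\ \text{ if }\mu>\mu_0,\qquad s=C(t/\ln t)^{1/\tau_-}\ \text{ if }\mu=\mu_0 .
\]
Now $\gamma_\mu(B_s)=Cs^{N+\tau_+}$ and $N+\tau_+=2-\tau_-=-\tau_-p_\mu^*$. So the
$\gamma_\mu$-measure of this set is at most $Ct^{-p_\mu^*}$ if $\mu>\mu_0$. If $\mu=\mu_0$ it is at
most $C(t^{-1}\ln t)^{p_\mu^*}$, with $p_\mu^*=\frac{N+2}{N-2}$. By \eqref{cake} and (ii),
$\tilde g(V)\in L^1(B_{r_0},d\gamma_\mu)$. \qed

\section{The supercritical case}

Like the proof in \cite{CV}, ours relies on Baras and Pierre. We use two facts from
\cite[Section 4]{BP} about a finite measure $\sigma$ in a smooth bounded domain $D$.

\smallskip\noindent
(a) If $\sigma\in L^1(D)+W^{-2,p}(D)$, then $\sigma$ vanishes on the Borel sets of zero
$c_{2,p'}$-capacity.

\smallskip\noindent
(b) If $\sigma\geq0$ vanishes on these sets, then it is the limit in total variation of nonnegative,
compactly supported measures belonging to $W^{-2,p}(D)$.

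\begin{proof}[Proof of Theorem \ref{B}]
If $u$ is a weak solution, then $u\in L^p_{loc}(\Omega^*)$ and
$\nus=-\Delta u+\mu|x|^{-2}u+g(u)$ in $\mathcal D'(\Omega^*)$. Necessity follows from (a), applied
in each ball $D\Subset\Omega^*$.

Conversely, assume that $\nus$ vanishes on the sets of zero capacity. By (b), the positive and
negative parts of $\lambda_*$ are limits in $\M$ of nonnegative, compactly supported measures
$\sigma_j,\sigma_j'\in W^{-2,p}(\Omega)$. As $\lambda_*$ has no mass at $0$, we may multiply them by
smooth cut-off functions and assume that their supports lie in $\Omega^*$. Put
$\lambda_j=\sigma_j-\sigma_j'+k\delta_0$ and $W_j=\G[\sigma_j+\sigma_j'+|k|\delta_0]$. Then
$\CL W_j\in W^{-2,p}_{loc}(\Omega^*)$, so $W_j\in L^p_{loc}(\Omega^*)$ by interior regularity for
elliptic operators with smooth coefficients. Since $\G[|\lambda_j|]\leq W_j$, the first condition in
\eqref{hyp} holds for $\lambda_j$. The second was checked in Section 3.3, because $k=0$ or
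$p<p_\mu^*$.

Proposition \ref{crit} now gives solutions $u_j$ with data $\lambda_j$. By \eqref{c1} and
\eqref{c2}, $u_j$ and $g(u_j)$ are Cauchy sequences in $\Lw$ and $L^1(\Omega,d\gamma_\mu)$
respectively. The limit of $u_j$ is a solution with datum $\lambda$.
\end{proof}

\end{document}
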